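\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\newcommand\perf{\mathrm{perf}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Generic $p$-bases and local uniformization]{Generic $p$-bases and
local uniformization in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weak form of the local uniformization conjecture predicts that a
henselian valuation ring of characteristic $p$ is a filtered colimit of smooth
algebras. We reduce it, for all primes and in all dimensions, to complete
valuation rings of rank one that are free over their subrings of $p$-th powers.
It is therefore equivalent to descent along purely inseparable extensions of a
ground field. We also show that a sublinear bound for the constant field
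extension in a theorem of Knaf and Kuhlmann would settle Hilbert's tenth
problem over $\FF_p((t))$.
\end{abstract}

\maketitle

\section{Results}

Let $k$ be a perfect field of characteristic $p>0$. A homomorphism of
$k$-algebras $A \to R$, with $A$ finitely generated, is \emph{smoothable}
if it factors through a smooth $k$-algebra. The algebra $R$ is
\emph{ind-smooth} if every such homomorphism is smoothable; equivalently, $R$
is a filtered colimit of smooth $k$-algebras. It is enough to test the
inclusions of finitely generated subalgebras.

Kedlaya \cite{K} showed that every smooth point of a variety has a neighborhood
that is finite \'etale over affine space. To use such charts near a singular
point one needs local uniformization, whose weak form says that valuation rings
are ind-smooth. This is known in dimension at most three \cite{CP}, for
Abhyankar valuations \cite{KK1}, and after a purely inseparable extension of the
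function field \cite{T}. See \cite{PS} for a recent report on resolution in large
characteristic. In general the main obstacle is the defect. In particular,
the valuation ring of a function field need not be finite over its subring of
$p$-th powers.

We do not prove the conjecture. We prove that this feature of the Frobenius map
can be removed without changing the problem. Call elements $x_1, \dots, x_n$ of
a valuation ring $W$ a \emph{residual $p$-basis} if their residues are
$p$-independent and the monomials $x^\alpha$ with $0 \le \alpha_i < p$ form a
basis of $W$ over $W^p$.

\begin{theorem} \label{thm:main}
Let $V \supseteq k$ be a nondiscrete henselian valuation ring of rank one, whose
fraction field has finite transcendence degree $d$ over $k$. Then $V$ is
dominated by a complete valuation ring $W$ of rank one with the following
properties:
\begin{enumerate}
\item[(a)]
$W$ has a residual $p$-basis $x_1, \dots, x_n$ with $n \le d$;
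\item[(b)]
for $l = k(x_1, \dots, x_n)$, the ring $W \otimes_l l^{\perf}$ is ind-smooth
over $l^{\perf}$;
\item[(c)]
for every finitely generated subalgebra $A \subseteq V$, the map $A \to V$ is
smoothable if and only if $A \to W$ is smoothable.
\end{enumerate}
\end{theorem}
The substance is in (c): the completed perfect closure of $V$ already satisfies
(a) and (b). The theorem yields the following reformulation of the conjecture.

\begin{theorem} \label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)]
Every henselian valuation ring containing $k$ is ind-smooth over $k$.
\item[(b)]
Every complete valuation ring of rank one that contains $k$ and has a finite
residual $p$-basis is ind-smooth over $k$.
\item[(c)]
Let $l$ be a finitely generated field extension of $k$, and let $W \supseteq l$
be a henselian valuation ring with residue field separable over $l$.
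If $W \otimes_l l^{\perf}$ is ind-smooth over $l^{\perf}$, then $W$ is
ind-smooth over $l$.
\end{enumerate}
\end{theorem}

The same kind of descent governs another consequence of local uniformization.
Hypothesis (R4) of \cite{ADF} says that if $l$ is a large field and the function
field $F$ of an $l$-variety has an $l$-rational place, then the $l$-points of
the variety are Zariski dense. It implies that the existential theory of
$\FF_p((t))$ with parameter $t$ is decidable \cite{ADF}. Knaf and Kuhlmann
\cite{KK2} prove density after a finite purely inseparable extension of $l$.
Let $q(F)$ be the least power $q$ of $p$ for which the $l^{1/q}$-points are
dense. Let $Q_l(N)$ be the supremum of $q(F)$ over all function fields $F/l$ of
transcendence degree at most $N$ with a rational place.

\begin{theorem} \label{thm:gap}
Suppose that $[l:l^p] = p^r$ with $1 \le r < \infty$. If $Q_l(n) > 1$, then
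$Q_l(nq^r) > q$ for every power $q$ of $p$. Hence if $Q_l(N) = o(N^{1/r})$, then
$Q_l(N) = 1$ for all $N$. In particular, if $Q_l(N) = o(N)$ for
$l = \FF_p((t))$, then the existential theory of this field with parameter $t$
is decidable.
\end{theorem}

As in \cite{K}, the flexibility comes from $p$-th powers. We adjoin a generic
point of $V^n$ together with all of its coordinates over the $q$-th powers;
algebraically, this is Kato's relative perfection of affine space \cite{Kato}.
The new step is to realize this point in an ultrapower of $V$ so that the
infinitesimal errors form an Abhyankar valuation. Ultrapowers were applied to
ind-smoothness earlier by Popescu \cite{P2}.

\section{Review of N\'eron smoothing}

We use three theorems from the literature.
\begin{enumerate}
\item[(T)] A perfect valuation ring is ind-smooth over any perfect subfield.
This follows from \cite[Theorem 1.3.2]{T}, as in \cite[Proposition 4.1.1]{AD}.
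\item[(A)] Let $E/k$ be a function field, with a valuation trivial on $k$.
Suppose that the valuation is \emph{Abhyankar}: its rational rank and residual
transcendence degree add up to the transcendence degree of $E$. Then its
valuation ring is ind-smooth over $k$ \cite[Theorem 1.1]{KK1}.
\item[(P)] A regular noetherian $k$-algebra is ind-smooth \cite{P1}.
\end{enumerate}
Note also that an ind-smooth algebra over an ind-smooth $k$-algebra is
ind-smooth over $k$.

The first lemma is a form of the method of N\'eron and Tougeron.

\begin{lemma} \label{lem:approx}
Let $V \supseteq k$ be a valuation ring that is not a field, and let
$A \subseteq V$ be a finitely generated subalgebra. There is a nonzero $h$ in the
maximal ideal of $V$ with the following property. If $V'$ is a henselian
valuation ring dominating $V$ and $A \to V'/hV'$ is smoothable, then so is
$A \to V'$.
\end{lemma}
\begin{proof}
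Write $A = k[X_1, \dots, X_N]/I$, and let $z \in V^N$ be the image of $X$.
Since $A$ is generically smooth, after reordering the variables we can find
$f_1, \dots, f_r \in I$ and $g \notin I$ such that
$gI \subseteq (f_1, \dots, f_r)$ and the Jacobian matrix $H$ of
$(f_1, \dots, f_r, X_{r+1}, \dots, X_N)$ has determinant outside $I$.
Put $\delta = g \det H$ and $G = g \operatorname{adj} H$, so that
$GH = HG = \delta$. Take $h = \delta(z)^2 \varpi$, where $\varpi$ is a nonzero
nonunit of $V$.

Suppose that $A \to V'/hV'$ factors through a smooth algebra $B$, which we may
take to be a domain. By lifting \'etale coordinates and applying Hensel's lemma,
we lift $B \to V'/hV'$ to $\psi: B \to V'$. Let $\xi \in B^N$ be the image of
$X$. Then $\psi(\xi) \equiv z \pmod h$, so $\psi(\delta(\xi))$ is a unit times
$\delta(z)$.

Put $X' = \xi + \delta(\xi) G(\xi) T$, for new variables $T = (T_1, \dots, T_N)$.
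Taylor's formula gives
\[
f_i(X') = \delta(\xi)^2 (T_i + Q_i), \qquad \delta(X') = \delta(\xi)(1 + P),
\]
with $Q_i \in (T)^2$ and $P \in (T)$. Let $B'$ be obtained from
$B[T]/(T_i + Q_i)_{i \le r}$ by inverting $1+P$ and the Jacobian determinant of
these equations with respect to $T_1, \dots, T_r$. It is smooth over $B$, so
$\delta(X')$ is not a zero divisor in it. As $\delta I \subseteq (f_1, \dots, f_r)$,
the rule $X \mapsto X'$ defines a map $A \to B'$.

The vector
\[
\tau = \psi(\delta(\xi))^{-2}\, \psi(H(\xi))\,(z - \psi(\xi))
\]
has entries in the maximal ideal of $V'$. Substituting $\tau$ for $T$ sends $X'$
to $z$, and so kills each $T_i + Q_i$. This gives the required map $B' \to V'$.
\end{proof}

The second lemma treats composite valuations. It is an analogue of the reduction
to rank one in \cite{NS}.

\begin{lemma} \label{lem:comp}
Let $W \supseteq k$ be a henselian valuation ring with residue field $E$.
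Let $\overline{V} \supseteq k$ be a valuation ring of $E$, with inverse image
$V_1$ in $W$. Assume that each finite subset of $E$ lies in a subfield $l$,
separable algebraic over a finitely generated extension of $k$, for which
$\overline{V} \cap l$ is ind-smooth. Then a map $A \to V_1$ is smoothable
whenever the composite $A \to W$ is.
\end{lemma}
\begin{proof}
Factor $A \to W$ through a smooth algebra $B$. Choose $l$ as above containing the
image of $B$ in $E$, and put $O = \overline{V} \cap l$. Since $l/k$ has a
separating transcendence basis, Hensel's lemma lifts $l$ to a subfield of $W$.
The induced map $B \otimes_k l \to W \to E$ is an $l$-rational point of
$B \otimes_k l$. Let $S$ be the local ring at this point, and let
$R \subseteq S$ be the subring of elements with residue in $O$. Then $A \to V_1$
factors through $R$, so it suffices to show that $R$ is ind-smooth over $O$.

Write $S = l[X_1, \dots, X_N]_{(X)}/(f_1, \dots, f_r)$, with polynomials
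$f_i \equiv X_i$ modulo $(X)^2$. For nonzero $c \in O$ with $c f_i \in O[X]$ for
all $i$, put
\[
R_c = O[Y]_{(\mathfrak{m}_O, Y)}/(c^{-1} f_1(cY), \dots, c^{-1} f_r(cY)).
\]
This local ring is essentially smooth over $O$, hence is a domain and is flat over
$O$. Under $Y = X/c$, the ring $S$ is a localization of $R_c$, and
$R_c \subseteq R$. Every element of $R$ is a quotient $g/g'$ of polynomials with
$g(0) \in O$ and $g'(0) = 1$, so it lies in $R_c$ for $c$ sufficiently divisible.
Thus $R$ is the filtered union of the $R_c$.
\end{proof}

\section{Generic $p$-bases}

In this section, $K$ is the completion of the fraction field in
Theorem~\ref{thm:main}, $v$ is its real valuation, and $K^\circ$ is its valuation
ring. The value group is countable and dense, and the residue field $\kappa$ has
finite transcendence degree over $k$. Completion does not increase the degree of
imperfection, so $K$ has a $p$-basis $t_1, \dots, t_n$ with $n \le d$.

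Let $q$ be a power of $p$. For $x \in K^n$, we can write uniquely
\[
x_i = \sum_{0 \le \alpha_j < q} c_{i\alpha}(x)^q\, t^\alpha
\qquad (i = 1, \dots, n).
\]
Number the functions $c_{i\alpha}$ as $c_1, \dots, c_M$, where $M = nq^n$. They
define an additive bijection $K^n \to K^M$, so the $K$-algebra $\Lambda_q$ of
functions on $K^n$ that they generate is a polynomial ring. It contains the
coordinate functions $x_i$. Expanding once more gives
\begin{equation} \label{eq:nest}
\Lambda_q \subseteq \Lambda_{pq}^{\,p}[t_1, \dots, t_n] \subseteq \Lambda_{pq}.
\end{equation}
For $F$ in $\Lambda = \bigcup_q \Lambda_q$, define
\[
w(F) = \inf\{v(F(x)) : x \in (K^\circ)^n\}.
\]

\begin{lemma} \label{lem:gauss}
For each $\epsilon > 0$, there is a basis $y_1, \dots, y_M$ of the linear forms in
$\Lambda_q$, with $y_j \in Kc_1 + \dots + Kc_j$, whose Gauss valuation $w_y$
satisfies
\begin{equation} \label{eq:gauss}
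w_y(F) - \epsilon \deg F \le w(F) \le w_y(F) \qquad (F \in \Lambda_q).
\end{equation}
Consequently, $w$ is a real valuation on $\Lambda$ extending $v$.
\end{lemma}
\begin{proof}
The function $\nu = \min_i v(x_i)/q$ is a norm, written additively, on the
$K$-vector space $K^M$. Its subspaces $E_j = \{c_1 = \dots = c_j = 0\}$ are closed,
as $K$ is complete. Choose $e_j \in E_{j-1} \setminus E_j$ with $\nu(e_j)$ close to
the supremum of $\nu$ on $e_j + E_j$, and rescale it so that $\nu(e_j)$ is small and
nonnegative. For good enough choices, the dual basis $y$ satisfies
\[
\min_j v(y_j) \le \nu \le \min_j v(y_j) + \epsilon.
\]
This gives the first inequality in \eqref{eq:gauss}. Since the value group is dense,
$w_y(F)$ is the infimum of $v(F)$ over the points where all $v(y_j) \ge 0$. This
gives the second. Thus $w$ is a pointwise limit of valuations on $\Lambda_q$, and it
is finite on nonzero elements.
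\end{proof}

In the next two lemmas, $\alpha$ runs over the exponents with $0 \le \alpha_i < p$.

\begin{lemma} \label{lem:almost}
For each $\epsilon > 0$, there is $x \in (K^\circ)^n$ such that
\[
v\Big(\sum_\alpha a_\alpha x^\alpha\Big) \le \min_\alpha v(a_\alpha) + \epsilon
\qquad (a_\alpha \in K^p).
\]
\end{lemma}
\begin{proof}
Fix $\delta > 0$ and an index $j$, and put $E = K^p(t_1, \dots, t_{j-1})$. This
field is complete, has dense value group, and does not contain $t_j$. Subtract from
$t_j$ a nearly best approximation in $E$, and rescale by an element of $E^\times$.
We obtain a generator $x_j \in K^\circ$ of $E(t_j)/E$ with $v(x_j - b) \le \delta$
for all $b \in E$.

Let $\rho$ be algebraic of degree less than $p$ over $E$. Since $x_j$ is purely
inseparable over $E$, all conjugates of $\rho$ are at the same distance from $x_j$.
Their average lies in $E$, so $v(x_j - \rho) \le \delta$. It follows that
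$v(x_j - \rho) \le \min\{0, v(\rho)\} + \delta$. Factoring into linear terms gives
\[
v\Big(\sum_{i<p} b_i x_j^i\Big) \le \min_i v(b_i) + (p-1)\delta \qquad (b_i \in E).
\]
Apply this for $j = n, \dots, 1$, with $n(p-1)\delta \le \epsilon$.
\end{proof}

The defect may prevent us from taking $\epsilon = 0$ at any point of $(K^\circ)^n$.
At the generic point, the error disappears.

\begin{lemma} \label{lem:orth}
For $G_\alpha \in \Lambda$, we have
$w(\sum_\alpha G_\alpha^p x^\alpha) = p \min_\alpha w(G_\alpha)$.
\end{lemma}
\begin{proof}
The inequality $\ge$ is clear. For the other, let $\det$ denote the determinant
of $p^n$ elements of $K$ in the $K^p$-basis $(t^\alpha)$. Let $D$ be the infimum of
$v \circ \det$ on tuples from $K^\circ$. The function
$J(x) = \det((x^\alpha)_\alpha)$ lies in $\Lambda_p$, and $w(J) \ge D$.
For $x$ as in Lemma~\ref{lem:almost}, the elements of $K^\circ$ have coordinates of
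valuation at least $-\epsilon$ in the basis $(x^\alpha)$. Hence
$D \ge v(J(x)) - p^n \epsilon$. Therefore $w(J) = D$, and this number is finite.

Fix $\beta$ with $G_\beta \ne 0$. As $w(G_\beta J) = w(G_\beta) + w(J)$, there is a
single point $x \in (K^\circ)^n$ at which both
\[
v(G_\beta(x)) \le w(G_\beta) + \epsilon, \qquad v(J(x)) \le D + \epsilon.
\]
Put $a = \sum_\alpha G_\alpha(x)^p x^\alpha$. Replacing $x^\beta$ by $a$ in the
determinant defining $J(x)$ yields $G_\beta(x)^p J(x)$. Since $K^p$ has dense value
group, this determinant has valuation at least $D + v(a)$. Hence
$v(a) \le p\, w(G_\beta) + (p+1)\epsilon$, and we let $\epsilon$ tend to $0$.
\end{proof}

We now map the construction back to $K$. Let $(K^*, v^*)$ be a nonprincipal
ultrapower of $(K,v)$ indexed by the positive integers. Its values are hyperreal
numbers. Put $L_q = \Frac \Lambda_q$, and let $\kappa_q$ be the residue field of $w$
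on $L_q$.

\begin{lemma} \label{lem:ultra}
There is a $K$-embedding $\iota: L_q \to K^*$ such that:
\begin{enumerate}
\item[(a)] $v^*(\iota F)$ is infinitely close to $w(F)$ for all $F \in L_q^\times$;
\item[(b)] the valuation $\overline{v}$ that $v^* \circ \iota$ induces on $\kappa_q$
is Abhyankar over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose bases $y^{(m)}$ as in Lemma~\ref{lem:gauss}, with $\epsilon = 1/m$. Together
they define linear forms $y_j = \sum_{i \le j} b_{ji} c_i$ over $K^*$. The field
$K' = K(b_{ji})$ is finitely generated over $K$, so its value group $\Gamma'$ is
countable. By countable saturation and the density of $v(K^\times)$, there are
$s_1, \dots, s_M \in K^*$ whose values $\eta_j$ are positive infinitesimals with
\[
\eta_j > N \eta_{j+1} \quad (N \in \ZZ), \qquad
\eta_M > |\gamma| \quad (\gamma \in \Gamma' \text{ infinitesimal}).
\]
In particular, the sum $\Gamma' + \sum_j \ZZ\eta_j$ is direct. We order exponents
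$\beta \in \ZZ^M$ by the value of $\beta \cdot \eta$.

For nonzero $F \in \Lambda_q$, write $F = \sum_\beta a_\beta(F) y^\beta$ with
$a_\beta(F) \in K'$, and put $\iota F = \sum_\beta a_\beta(F) s^\beta$. By
\eqref{eq:gauss}, the minimum of the $v^*(a_\beta(F))$ is infinitely close to $w(F)$.
Let $\beta(F)$ be the least $\beta$ for which $v^*(a_\beta(F))$ is infinitely close to
$w(F)$. By the choice of $\eta$, the corresponding term of $\iota F$ has strictly
smaller value than all the others. Thus
\begin{equation} \label{eq:lead}
v^*(\iota F) = v^*(a_{\beta(F)}(F)) + \beta(F) \cdot \eta.
\end{equation}
Hence $\iota$ is injective, and (a) holds.

For real $\lambda$, let $\gr_\lambda$ be the $\kappa$-vector space
$\{w \ge \lambda\}/\{w > \lambda\}$, formed in $\Lambda_q$. If $w(F) = \lambda$,
then $\beta(F)$ depends only on the class of $F$. The classes with exponent at
least $\beta$, together with $0$, form a subspace. We claim that its quotient by the
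subspace of classes with exponent greater than $\beta$ has dimension at most one.

Let $N_\beta \subseteq \Lambda_q$ be the $K$-span of the monomials $c^\gamma$ with
$\gamma \ge \beta$. The change of variables is triangular and
$\eta_1 > \dots > \eta_M$, so $N_\beta \otimes_K K'$ is spanned by the $y^\gamma$
with $\gamma \ge \beta$. Moreover, on $N_\beta$ the functional $a_\beta$ is a fixed
nonzero multiple of the coefficient of $c^\beta$.

Suppose that $w(F) = \lambda$ and $\beta(F) = \beta$. For some real $\theta > 0$,
every $a_\gamma(F)$ with $\gamma < \beta$ has value at least $\lambda + \theta$.
By \L o\'s's theorem, the same holds for the expansion of $F$ in $y^{(m)}$ for
arbitrarily large $m$. If $m > \theta^{-1} \deg F$, then by \eqref{eq:gauss} we can
delete these terms without changing the class of $F$. So this class has a
representative in $N_\beta$. If $F, G \in N_\beta$ represent two such classes, then
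$a = a_\beta(F)/a_\beta(G)$ lies in $K$. Its value is infinitesimal, hence zero.
The class of $F - aG$ is zero or has exponent greater than $\beta$. This proves the
claim. It follows that an $N$-dimensional subspace of $\gr_\lambda$ realizes $N$
distinct exponents.

Now take units $F_1/F_0, \dots, F_r/F_0$ for $w$ whose residues form a transcendence
basis of $\kappa_q/\kappa$, with $F_i \in \Lambda_q$ of degree at most $e$. The
monomials of degree $m$ in $F_0, \dots, F_r$ have linearly independent classes in
$\gr_{m w(F_0)}$. Their combinations therefore realize $\binom{m+r}{r}$ distinct
exponents, each of total degree at most $me$.

The value group $\Delta$ of $\overline{v}$ consists of the infinitesimal values of
$v^* \circ \iota$. By \eqref{eq:lead}, the differences of these exponents lie in the
image of $\Delta$ in $(\Gamma' + \sum_j \ZZ\eta_j)/\Gamma' = \ZZ^M$. Letting $m$
grow, we see that $\Delta$ has rational rank at least $r$. The residue field of
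$\overline{v}$ contains $\kappa$, so equality holds in Abhyankar's inequality for
$\kappa_q/k$. This proves (b).
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L = \Frac \Lambda$, and let $W$ be the completion of the valuation ring of
$w$ on $L$. By \eqref{eq:nest}, $[L:L^p] \le p^n$. By Lemma~\ref{lem:orth}, the
monomials $x^\alpha$ are an orthonormal basis of $L$ over $L^p$, and they remain
one after completion. This proves (a). It follows that $l = k(x) \subseteq W$, and
that $W^{1/q} = W \otimes_l l^{1/q}$ for all $q$. Thus $W \otimes_l l^{\perf}$ is a
perfect valuation ring, and (T) gives (b).

For (c), suppose that $A \to W$ is smoothable, and take $h$ as in
Lemma~\ref{lem:approx}. Let $W_q$ be the valuation ring of $w$ on $L_q$, with
henselization $W_q^h$. Since $W/hW$ is the filtered colimit of the $W_q/hW_q$, the
map $A \to W_q/hW_q$ is smoothable for some $q$. By Lemma~\ref{lem:approx}, so is
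$A \to W_q^h$.

Take $\iota$ as in Lemma~\ref{lem:ultra}. Let $V_1 \subseteq W_q^h$ be the inverse
image of the valuation ring of $\overline{v}$; it contains $A$. Equality in
Abhyankar's inequality passes to subfields, so by (A) the restriction of
$\overline{v}$ to each function field inside $\kappa_q$ has ind-smooth valuation
ring. By Lemma~\ref{lem:comp}, the map $A \to V_1$ is smoothable.

The field $K^*$ is henselian for $v^*$, hence also for the coarsening of $v^*$ by
the infinitesimals. So $\iota$ extends to $W_q^h$, and it maps $V_1$ into the
ultrapower of $K^\circ$. Thus the diagonal map from $A$ to this ultrapower factors
through a smooth $k$-algebra $B$. As $B$ is finitely presented over $A$,
\L o\'s's theorem gives an $A$-algebra map $B \to K^\circ$. Finally,
$K^\circ/hK^\circ = V/hV$, so $A \to V$ is smoothable by Lemma~\ref{lem:approx}.
The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
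Assume (a), and let $l$ and $W$ be as in (c). Then $W$ is a filtered colimit, along
local maps, of local rings $S$ of smooth $k$-algebras. These eventually contain $l$.
Such an $S$ is regular and its residue field is separable over $l$, so it is
essentially smooth over $l$. This proves (c).

Assume (c), and let $W$ be as in (b), with residual $p$-basis $x$. Its residue field
is separable over $l = k(x)$, and $W \otimes_l l^{\perf}$ is ind-smooth over
$l^{\perf}$ by (T). So $W$ is ind-smooth over $l$, hence over $k$. This proves (b).

Assume (b). To prove (a), we may replace $V$ by the henselization of
$V \cap \Frac A$ for a given finitely generated subalgebra $A$. It thus suffices to
treat henselian $V$ of finite transcendence degree over $k$. These have finite rank,
and we induct on the rank. Fields and discrete valuation rings are covered by (P).
The other rings of rank one are covered by (b) and Theorem~\ref{thm:main}.

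In higher rank, let $\mathfrak{p}$ be the prime of height one. Both
$V_{\mathfrak{p}}$ and $\overline{V} = V/\mathfrak{p}$ are henselian, and
$V_{\mathfrak{p}}$ is ind-smooth. Let $l$ be the separable closure in
$\Frac \overline{V}$ of a finitely generated extension of $k$. Then
$\overline{V} \cap l$ is henselian of smaller rank than $V$, so it is ind-smooth.
Lemma~\ref{lem:comp} now applies.
\end{proof}

The last theorem uses the same expansion in $q$-th powers. Here no genericity is
needed, because we may enlarge the field freely as long as the place stays rational.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $F = l(z_1, \dots, z_N)$ have a rational place and transcendence degree
$m \le n$. Extend the valuation to a maximal valued field $F'$ with divisible value
group and residue field $l$. Maximal fields are defectless, so $[F':F'^p] = p^r$,
and a $p$-basis $t$ of $l$ is also one of $F'$. In particular $F/l$ is separable,
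and we may take $z_1, \dots, z_m$ to be a separating transcendence basis. Write
\[
z_j = \sum_{0 \le \alpha_i < q} z_{j\alpha}^q\, t^\alpha \qquad (z_{j\alpha} \in F').
\]
Put $E = l(z_{j\alpha} : j \le m)$ and $F_1 = l(z_{j\alpha} : j \le N)$. Each $z_j$
is separable algebraic over $lE^q$, so it lies in $l\,E(z_j)^q$. Hence
$z_{j\alpha} \in E(z_j)$. Thus $F_1$ has transcendence degree at most $nq^r$, and it
has a rational place.

Suppose that $q(F_1) \le q$. Then for each nonzero $g \in l[z_1, \dots, z_N]$, there
is an $l$-algebra map $l[z_{j\alpha}] \to l^{1/q}$ that does not kill $g$. It sends
every $z_j$ into $l$, so $q(F) = 1$. This proves the first assertion, and the second
follows.

For the last assertion we follow \cite{ADF}. Put $l = \FF_p((t))$. Consider the
theory of henselian valued fields of characteristic $p$ with residue field $\FF_p$
in which $t$ has least positive value, and let $F$ be an $|l|^+$-saturated model.
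The coarsening of its valuation by $\ZZ v(t)$ has residue field $l$. Since
$l/\FF_p(t)$ is separable, Hensel's lemma lifts each finitely generated subextension
to $F$. By saturation, all of $l$ lifts. So $F/l$ has a rational place, and
$Q_l = 1$ implies that $l$ is existentially closed in $F$. This recursively
axiomatized theory therefore decides every existential sentence in the language of
rings with parameter $t$.
\end{proof}

\end{document}
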